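\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the measurable Kesten theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ab\'ert, Glasner and Vir\'ag showed that short cycles raise the spectral radius of a $d$-regular graph above that of the tree by an amount linear in their density. We prove their bounds, for infinite unimodular random graphs and for finite graphs, with a single test function: the square root of the truncated Green function of the nonbacktracking walk. The tools are the Cauchy--Schwarz inequality and one mass transport. The constants improve, and the error term for a finite graph $G$ loses its factor $\log\log|G|$.
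\end{abstract}

\section{Introduction}

Fix $d\ge3$ and put $q=d-1$. Unless we say otherwise, graphs are connected and $d$-regular, and may have loops and multiple edges. Write $M$ for the transition operator of simple random walk on $G$. The \textbf{spectral radius} $\rho(G)$ is the norm of $M$ on $\ell^2(G)$ if $G$ is infinite, and the largest absolute value of an eigenvalue other than $\pm1$ if $G$ is finite. For the $d$-regular tree $T_d$ it equals
\[
\rho_0=2\sqrt q/d,
\]
and graphs with $\rho(G)\le\rho_0$ are called \textbf{Ramanujan}.

Kesten \cite{Kesten} proved that an infinite Ramanujan Cayley graph is a tree. Ab\'ert, Glasner and Vir\'ag \cite{AGV} extended this to unimodular random graphs, in a quantitative form that also covers finite graphs. We give a short, self-contained proof of that quantitative theorem.

\subsection{Explicit estimates}

A \textbf{$k$-cycle} is a closed walk of length $k$. Following \cite{AGV}, it is \textbf{nontrivial} if $k=1$, or if it crosses some non-loop edge more often in one direction than in the other. Let $\gamma_k(G,o)$ count the nontrivial $k$-cycles that start at $o$. Finite graphs will carry a uniformly chosen root $o$. The main theorem of \cite{AGV}, stated in Section 5.2 there, reads as follows.

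\begin{theorem}[Ab\'ert, Glasner and Vir\'ag]\label{t:agv}
Let $k\ge1$ and $\nu_k=2\cdot10^{11}\,2^{4k}q^{3k}k$.

\noindent(a) Every a.s.\ infinite unimodular random graph $(G,o)$ satisfies
\[
\ev\log\rho(G)\ge\log\rho_0+\frac{\ev\gamma_k(G,o)}{\nu_k}.
\]
If it is also ergodic, then $\rho(G)\ge\rho_0\exp(\ev\gamma_k(G,o)/\nu_k)$ a.s.

\noindent(b) Every finite graph with $|G|\ge d^7$ vertices satisfies, with $L=\log_q|G|$,
\[
\frac{\rho(G)}{\rho_0}\ge1+\frac{\ev\gamma_k(G,o)}{\nu_k}-\frac{\frac32\log L+6}{L}.
\]
If it is also Ramanujan, then $\ev\gamma_k(G,o)\le\nu_k(\frac32\log L+6)/L$.
\end{theorem}

We prove a somewhat stronger statement. Let $C_k$ be the set of vertices at which some nonbacktracking cycle of length between $1$ and $k$ starts, and put
\[
\delta_k=\pr(o\in C_k),\qquad \eta_k=\frac{\delta_k}{54\,q^{k+1}}.
\]

\begin{theorem}\label{t:main}
Let $k\ge1$.

\noindent(a) Every a.s.\ infinite unimodular random graph $(G,o)$ satisfies
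\[
\ev\rho(G)\ge\rho_0+\eta_k\qquad\text{and}\qquad \ev\log\rho(G)\ge\log\rho_0+\eta_k.
\]
(b) Every finite graph with $|G|\ge d^7$ satisfies
\[
\frac{\rho(G)}{\rho_0}\ge1+\eta_k-\frac{6}{\log_q|G|}.
\]
\end{theorem}

This gives Theorem \ref{t:agv} with $54\,d^kq^{k+1}$ in place of $\nu_k$ and without the term $\frac32\log L$. It also bounds the number of vertices that lie near a cycle.

\begin{corollary}\label{c:girth}
In a finite Ramanujan graph with $|G|\ge d^7$, the proportion of vertices whose $r$-ball is not a tree is at most $324\,q^{2r+2}/\log_q|G|$.
\end{corollary}

Thus for each $\beta<1/(2\log q)$, most balls of radius $\beta\log\log|G|$ in a large Ramanujan graph are trees. Compare \cite[Theorem 2]{AGV}, where $\beta=1/(30\log q)$.

\subsection{Graph limits and spectral measure}

The two rigidity theorems of \cite{AGV} follow as well. The first is the measurable Kesten theorem in its qualitative form.

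\begin{corollary}\label{c:tree}
A unimodular random graph that is a.s.\ infinite and Ramanujan is a.s.\ equal to $T_d$.
\end{corollary}

\begin{corollary}\label{c:weak}
Let $G_n$ be finite $d$-regular graphs, not necessarily connected. If the proportion of eigenvalues of $M$ on $G_n$ that exceed $\rho_0$ tends to $0$, then $\delta_k(G_n)\to0$ for every $k$.
\end{corollary}

The proof of Theorem \ref{t:agv} in \cite{AGV} rewires random null-homotopic cycles, and needs estimates on how often such cycles revisit a vertex. That paper also has a second bound, in terms of random walks on the fundamental group, which we do not treat. Fr\k{a}czyk \cite{Fraczyk} and Huang and Rahman \cite{HR} carried the fundamental group method to other settings.

The closest earlier work, and the simplest route to Corollary \ref{c:tree} known to us, is that of Lyons and Peres \cite{LP}. They show that simple random walk on any infinite Ramanujan graph, unimodular or not, spends a vanishing fraction of its time on short cycles. They work with the nonbacktracking walk and return to $\rho(G)$ through the cogrowth formula. That formula turns cogrowth $e^t\sqrt q$, for $t\ge0$, into spectral radius $\rho_0\cosh t$. So a gain in cogrowth that is linear in the cycle density gives only a quadratic gain in $\rho(G)$. We take from \cite{LP} the idea of detecting cycles with the nonbacktracking walk. We then estimate $\rho(G)$ directly, which keeps the linear dependence of Theorem \ref{t:agv}.

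\subsection{The basic method}

Run the nonbacktracking walk from $o$ for $R$ steps. Up to normalization, our test function is the square root of the expected number of visits to a vertex. On the tree, each edge is crossed in one direction only, and the Rayleigh quotient tends to $\rho_0$ as $R\to\infty$. On a general graph, every edge that is crossed in both directions adds a surplus, proportional to the smaller of its two traffic volumes. Short cycles create such edges, since a walk that arrives at a cycle can go around it and leave the way it came. Unimodularity says how much traffic arrives.

The test function is built from known ideas. On $T_d$ it is the radial function used in Nilli's proof of the Alon--Boppana bound \cite{Nilli}. On $G$ it is the pushdown of that function from the universal cover, obtained by taking $\ell^2$ norms over fibers; see Ballmann, Matthiesen and Polymerakis \cite{BMP}, who show for manifolds that pushing down never worsens a Rayleigh quotient. Jiang \cite{Jiang} used square roots of nonbacktracking walk probabilities, averaged over the starting point, as test functions on the universal cover. Square roots of Green functions are also standard in the study of Hardy inequalities \cite{KPP}. In \cite[Section 7]{AGV}, a function of the distance in $G$ handles graphs in which every vertex is close to a short cycle, and the authors report that they could not obtain their main theorem in this way. What we add is the surplus term of Lemma \ref{l:test} and its estimate in Lemma \ref{l:traffic}.

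\medskip
Section \ref{s:prelim} fixes notation. Section \ref{s:walks} contains the two lemmas, and Section \ref{s:bounds} deduces the results stated above.

\section{Preliminaries}\label{s:prelim}

Edges are directed. An edge $e$ runs from $e^-$ to $e^+$ and has a reversal $\bar e$. As in \cite{AGV}, a loop may be its own reversal; no step below needs $\bar e\ne e$. Exactly $d$ edges start at each vertex, and so exactly $d$ end there. For real $f\in\ell^2(G)$ we have
\begin{equation}\label{e:form}
\langle Mf,f\rangle=\frac1d\sum_e f(e^-)f(e^+).
\end{equation}

A walk $w=e_1\cdots e_n$ has length $|w|=n$. It is \textbf{nonbacktracking} if $e_{i+1}\ne\bar e_i$ for $1\le i<n$. For a cycle we put no condition on the pair $e_n,e_1$. For $n\ge1$ there are $dq^{n-1}$ nonbacktracking walks of length $n$ with a given starting vertex, and $q^{n-1}$ with a given last edge. In particular, a ball of radius $R$ has at most $1+d(q^R-1)/(q-1)\le3q^R$ vertices.

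\subsection*{Unimodular random graphs}

A random rooted graph $(G,o)$ is \textbf{unimodular} if it obeys the Mass Transport Principle: for every nonnegative measurable function $F(G,x,y)$ that is invariant under isomorphisms,
\[
\ev\sum_yF(G,o,y)=\ev\sum_xF(G,x,o).
\]
This is equivalent to the definition by edge reversal used in \cite{AGV}; see \cite[Section 2]{AL}. The component of a uniformly chosen root in a finite graph is unimodular, since both sides are then the same finite double sum.

\section{Properties of nonbacktracking walks}\label{s:walks}

\subsection{The test function}

Fix a rooted graph $(G,o)$ and an integer $R\ge1$. Let $\mathcal W$ be the set of nonbacktracking walks from $o$ of length at most $R$, including the empty walk. Give $w\in\mathcal W$ the weight $q^{-|w|}$, and define
\begin{align*}
g(x)&=\text{total weight of the walks in $\mathcal W$ that end at the vertex $x$},\\
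a(e)&=\text{total weight of the walks in $\mathcal W$ whose last edge is $e$},\\
b(e)&=\min\{a(e),a(\bar e)\}.
\end{align*}
The walks of each length $1,\dots,R$ have total weight $d/q$. Hence
\begin{equation}\label{e:mass}
\sum_ea(e)=\frac{Rd}q,\qquad \sum_xg(x)=1+\frac{Rd}q\le\frac{(R+1)d}q.
\end{equation}
Our test function is $f=\sqrt g$, which is supported in the $R$-ball around $o$. Denote its Rayleigh quotient by $Q_R=\langle Mf,f\rangle/\|f\|^2$.

\begin{lemma}[Surplus from two-way traffic]\label{l:test}
For every rooted graph,
\[
(R+1)\,Q_R\ \ge\ R\rho_0+(1-\rho_0)\,\frac qd\sum_eb(e).
\]
\end{lemma}

\begin{proof}
Take a walk in $\mathcal W$ whose last edge is $\bar e$, and delete that edge. The result ends at $e^+$, has $q$ times the weight, and does not have $e$ as its last edge. So these shortened walks are all different from the walks counted by $a(e)$, which also end at $e^+$. Applying this to both $e$ and $\bar e$ gives
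\[
g(e^+)\ge a(e)+q\,a(\bar e),\qquad g(e^-)\ge q\,a(e)+a(\bar e).
\]
Put $b=b(e)$ and $t=|a(e)-a(\bar e)|$. The two right hand sides are $db+t$ and $db+qt$ in some order, and $a(e)+a(\bar e)=2b+t$. By Cauchy--Schwarz,
\[
f(e^-)f(e^+)\ge\sqrt{(db+t)(db+qt)}\ge db+\sqrt q\,t
=\sqrt q\,\bigl(a(e)+a(\bar e)\bigr)+(d-2\sqrt q)\,b(e).
\]
Sum over $e$ and use \eqref{e:form} and \eqref{e:mass} to get
\[
\langle Mf,f\rangle\ge\rho_0\,\frac{Rd}q+(1-\rho_0)\sum_eb(e).
\]
Since $\|f\|^2\le(R+1)d/q$ by \eqref{e:mass}, the lemma follows.
\end{proof}

\subsection{Cycles and two-way traffic}

\begin{lemma}[Cycles turn walks around]\label{l:traffic}
Let $(G,o)$ be unimodular, let $k\ge1$, and suppose that $m=R-k-1$ is positive. Then
\[
\ev\sum_eb(e)\ge\frac{(d-2)\,m}{q^{k+2}}\,\delta_k.
\]
\end{lemma}

\begin{proof}
Call an edge $e$ a \textbf{stem} if there is a cycle $c$ at $e^+$ with $1\le|c|\le k$ such that the walk $e\,c\,\bar e$ is nonbacktracking. At least $d-2$ stems end at each vertex of $C_k$. Indeed, if $c=c_1\cdots c_j$ is a nonbacktracking cycle at that vertex with $1\le j\le k$, then every incoming edge other than $\bar c_1$ and $c_j$ is a stem.

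For a vertex $x$, let $a'_x(e)$ be the sum of $q^{-|w|}$ over the nonbacktracking walks $w$ from $x$ that have length at most $m$ and last edge $e$. Let $e$ be a stem with cycle $c$. The map $w\mapsto w\,c\,\bar e$ sends the walks counted by $a'_o(e)$ injectively to walks counted by $a(\bar e)$, and adds at most $k+1$ to the length. So $a(\bar e)\ge q^{-k-1}a'_o(e)$. As $a(e)\ge a'_o(e)$ too, we obtain
\begin{equation}\label{e:stem}
b(e)\ge q^{-k-1}a'_o(e)\qquad\text{for every stem }e.
\end{equation}

Now let $F(G,x,y)$ be the sum of $a'_x(e)$ over the stems $e$ that end at $y$. Every edge $e$ satisfies $\sum_xa'_x(e)=\sum_{n=1}^mq^{n-1}q^{-n}=m/q$. The Mass Transport Principle therefore gives
\[
\ev\sum_{\text{stems }e}a'_o(e)=\frac mq\,\ev\,\#\{\text{stems that end at }o\}\ge\frac mq\,(d-2)\,\delta_k.
\]
Combine this with \eqref{e:stem}.
\end{proof}

\section{Explicit bounds on the spectral radius}\label{s:bounds}

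\subsection{A preliminary bound on the Rayleigh quotient}

\begin{proposition}\label{p:rayleigh}
For every unimodular random graph, finite or infinite, and all $k,R\ge1$,
\[
\ev Q_R\ge\rho_0+\eta_k-\frac{2\rho_0}{R+1}.
\]
\end{proposition}

\begin{proof}
Since $d\ge3$, we have $1-\rho_0\ge1-2\sqrt2/3>1/18$ and $(d-2)/d\ge1/3$. So Lemmas \ref{l:test} and \ref{l:traffic} give
\[
(R+1)\,\ev Q_R\ge R\rho_0+(R-k-1)\,\eta_k=(R+1)(\rho_0+\eta_k)-\rho_0-(k+2)\eta_k.
\]
For $R\le k+1$ this follows from Lemma \ref{l:test} alone. Finally, $(k+2)\eta_k\le1/q\le\rho_0$.
\end{proof}

\subsection{Main bounds on the spectral radius}

\begin{proof}[Proof of Theorem \ref{t:main}]
(a) An infinite graph has $\rho(G)\ge Q_R$ for every $R$. Letting $R\to\infty$, we get $\rho(G)\ge\rho_0$ from Lemma \ref{l:test} and $\ev\rho(G)\ge\rho_0+\eta_k$ from Proposition \ref{p:rayleigh}. The logarithm has slope at least $1$ on $[\rho_0,1]$, so $\log\rho(G)-\log\rho_0\ge\rho(G)-\rho_0$. Taking expectations gives the second claim.

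(b) On the orthogonal complement of the constants, every eigenvalue of $M$ is at most $\rho(G)$. Split off the constant part of $f$, and apply Cauchy--Schwarz on the support of $f$, which has at most $3q^R$ vertices:
\[
\langle Mf,f\rangle\le\rho(G)\|f\|^2+\frac{\langle f,\one\rangle^2}{|G|}\le\Bigl(\rho(G)+\frac{3q^R}{|G|}\Bigr)\|f\|^2.
\]
This holds for every choice of the root. Let $L=\log_q|G|\ge7$ and $R=\lfloor L/2\rfloor$. Proposition \ref{p:rayleigh} now yields
\[
\frac{\rho(G)}{\rho_0}\ge1+\frac{\eta_k}{\rho_0}-\frac4L-\frac{3q^{-L/2}}{\rho_0}.
\]
Here $\eta_k/\rho_0\ge\eta_k$, and
\[
\frac{3q^{-L/2}}{\rho_0}=\frac{3d}{2q}\,q^{(1-L)/2}\le\frac94\,2^{(1-L)/2}\le\frac2L.
\]
The last inequality reads $9/32\le2/7$ at $L=7$, and $L\,2^{-L/2}$ decreases for $L\ge7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:agv}]
Erasing a backtrack $e\bar e$ from a cycle does not change the net number of crossings of any edge, and a $1$-cycle has no backtrack. So if we erase backtracks from a nontrivial $k$-cycle at $o$ until none is left, a nonempty nonbacktracking cycle at $o$ remains. There are $d^k$ walks of length $k$ from $o$, so $\gamma_k(G,o)\le d^k\,\one(o\in C_k)$. Using $d\le2q$ and $2k+1\le3k$, we conclude that
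\[
\eta_k\ge\frac{\ev\gamma_k(G,o)}{54\,d^kq^{k+1}}\ge\frac{\ev\gamma_k(G,o)}{\nu_k}.
\]
Both displayed bounds of Theorem \ref{t:agv} now follow from Theorem \ref{t:main}. In the ergodic case $\rho(G)$ is a.s.\ constant, because it does not depend on the root. In the Ramanujan case the left hand side in (b) is at most $1$.
\end{proof}

\subsection{Ramanujan graphs}

Suppose that the $r$-ball around $x$ is not a tree. Take a spanning tree of the ball made of geodesics from $x$, and an edge $e$ of the ball outside this tree. Follow the tree from $x$ to $e^-$, cross $e$, and follow the tree back to $x$. This is a nonbacktracking cycle, so $x\in C_{2r+1}$.

\begin{proof}[Proof of Corollary \ref{c:girth}]
The proportion in question is at most $\delta_{2r+1}=54\,q^{2r+2}\eta_{2r+1}$, and Theorem \ref{t:main}(b) gives $\eta_{2r+1}\le6/\log_q|G|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tree}]
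Theorem \ref{t:main}(a) forces $\delta_k=0$ for all $k$. So almost surely every ball around the root is a tree.
\end{proof}

\subsection{Weakly Ramanujan sequences}

\begin{proof}[Proof of Corollary \ref{c:weak}]
Fix $k\ge1$ and $\eta>0$, and choose $R$ with $2/(R+1)\le\eta$. Let $G$ be a finite $d$-regular graph, possibly disconnected, with $\eta_k\ge3\eta$. Proposition \ref{p:rayleigh} gives $\ev Q_R\ge\rho_0+2\eta$. Since $Q_R\le1$, at least $\eta|G|$ choices of the root have $Q_R\ge\rho_0+\eta$.

Among these roots, take a maximal set with mutual distances at least $2R+2$. It has $N\ge\eta|G|/(3q^{2R+1})$ elements. Their test functions have disjoint supports with no edges between them. Hence $\langle Mh,h\rangle\ge(\rho_0+\eta)\|h\|^2$ for all $h$ in their span, and by the min-max principle at least $N$ eigenvalues exceed $\rho_0$. The lower bound on $N/|G|$ depends only on $d$ and $\eta$. So only finitely many of the $G_n$ can have $\eta_k\ge3\eta$, and since $\eta$ was arbitrary, $\delta_k(G_n)\to0$.
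\end{proof}

\end{document}
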